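\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}

\title{Kuznecov remainders and generic conformal factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kaloshin, Wyman and Xi showed that, for a generic metric, the time-one geodesic flow carries the conormal bundle of a given submanifold to a position transversal to itself. This removes the oscillating term from the Kuznecov sum formula. We give a short, self-contained proof based on one first-variation identity and the finite-dimensional Sard theorem. Only the conformal factor is varied, so the result also holds in every conformal class, which answers a question of those authors.
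\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Throughout, $M$ is a smooth compact $n$-manifold with no boundary, and $\Sigma\subset M$ is a closed embedded submanifold. Given a Riemannian metric $g$, choose an orthonormal basis $(e_j)$ of $L^2(M)$ with $-\Delta_g e_j=\lambda_j^2e_j$. When $\Sigma$ has codimension $d\geq1$, Zelditch's Kuznecov formula \cite{Z} for the periods of the $e_j$ reads
\[
 N_\Sigma(\lambda):=\sum_{\lambda_j\leq\lambda}\Bigl|\int_\Sigma e_j\,dV_\Sigma\Bigr|^2=C_{\Sigma,M}\lambda^{d}+O(\lambda^{d-1}).
\]
Wyman and Xi \cite{WX} found an oscillating term of order $\lambda^{d-1}$ inside this remainder. It comes from geodesics that leave $\Sigma$ orthogonally and return orthogonally, and it disappears when these are rare. In their statement below, $G^t$ is the unit-speed geodesic flow on $S^*M$, and $SN^*\Sigma$ is the set of unit covectors conormal to $\Sigma$.

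\begin{theorem}[{\cite[Theorem 1.4]{WX}}]\label{thm:WX}
Suppose that $G^t(SN^*\Sigma)$ meets $SN^*\Sigma$ for only countably many $t$, and that almost every $u\in SN^*\Sigma$ satisfies $G^t(u)\notin SN^*\Sigma$ for all $t>0$. Then, for some constant $c_{\Sigma,M}$,
\begin{equation}\label{eq:improved}
 N_\Sigma(\lambda)=C_{\Sigma,M}\lambda^{d}+c_{\Sigma,M}+o(\lambda^{d-1}).
\end{equation}
\end{theorem}

Kaloshin, Wyman and Xi \cite{KWX} deduced from a transversality theorem that these hypotheses hold for generic $g$. That transversality theorem is our subject.

\subsection{Statement of results}

Write $\mathcal G$ for the space of smooth metrics on $M$, and let $\mathcal C$ be either $\mathcal G$ or a single conformal class in $\mathcal G$. With the $C^\infty$ topology, $\mathcal C$ is a second countable Baire space. A subset is \emph{meager} if it is a countable union of nowhere dense sets, and \emph{residual} if its complement is meager. Put
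\[
 p_g(x,\xi)=\sum_{i,j}g^{ij}(x)\xi_i\xi_j,\qquad \varphi_g^t=\exp\bigl(\tfrac t2H_{p_g}\bigr),
\]
where $H_q=\sum_j(\partial_{\xi_j}q\,\partial_{x_j}-\partial_{x_j}q\,\partial_{\xi_j})$ is the Hamilton field of a function $q$ on $T^*M$. A dot over a bundle indicates that the zero section is removed.

\begin{theorem}\label{thm:main}
For every $g$ in a residual subset of $\mathcal C$, the map
\[
 \varphi_g^1=\exp\bigl(\tfrac12H_{p_g}\bigr)\colon\dot N^*\Sigma\to T^*M
\]
is transversal to $\dot N^*\Sigma$. If $n\geq2$, then in addition no closed geodesic of $g$ meets $\Sigma$ orthogonally.
\end{theorem}

For $\mathcal C=\mathcal G$, the first assertion is the main theorem of \cite{KWX}, Theorem 1.2 there. The case of a conformal class, together with the next corollary, answers the first question in \cite[\S6]{KWX}.

\begin{corollary}\label{cor:main}
If $n\geq2$ and $\Sigma$ has codimension $d\geq 1$, then \eqref{eq:improved} holds for every $g$ in a residual subset of $\mathcal C$.
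\end{corollary}

\begin{proof}
We argue as in \cite{KWX}. Take $g$ as in Theorem \ref{thm:main}. The covectors $v\in\dot N^*\Sigma$ with $\varphi_g^1(v)\in\dot N^*\Sigma$ form a zero-dimensional manifold, hence a countable set. If $t>0$ and both $u$ and $G^t(u)$ lie in $SN^*\Sigma$, then $tu$ is such a covector. So there are countably many such pairs $(t,u)$. Negative return times are the negatives of positive ones, and countable subsets of $SN^*\Sigma$ are null because its dimension is $n-1\geq1$. Theorem \ref{thm:WX} now applies.
\end{proof}

The obstacle to proving Theorem \ref{thm:main} is a segment that winds several times around a closed geodesic, since the effects of a perturbation on different passes may cancel. In \cite{KWX}, such segments are removed by the bumpy metric theorem \cite{A} and a family of diffeomorphisms. The other segments are handled by a second family of perturbations, which is analyzed in rescaled Fermi coordinates with a Gr\"onwall estimate.

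Transversality here is equivalent to nondegeneracy of the geodesics that are orthogonal to $\Sigma$ at both ends, and in that form it had been studied earlier. Bettiol and Giamb\`o \cite{BG} treat general boundary conditions using the Sard--Smale theorem and the bumpy metric theorem. The closest work, and the shortest earlier argument we know, is that of Bro\'ci\'c, Cant and Shelukhin \cite[\S B.1]{BCS}, who follow Anosov \cite{A}. They perturb only along segments that do not repeat, and they exclude closed normal geodesics by counting dimensions. We owe this plan to them. To carry it out, they use the whole metric as an infinite-dimensional parameter, and they obtain the required surjectivity from the arguments of \cite[Lemma 2]{A}.

Our proof needs neither of these inputs. Surjectivity follows by inserting two functions into the identity \eqref{eq:identity}: the constant $1$ and a cut-off linear function. This yields $2n-1$ conformal parameters which serve as local coordinates for the final direction of the geodesic. The unwanted parameters, for closed and degenerate segments alike, are then critical values of maps to $\R^{2n-1}$ from manifolds of dimension at most $2n-1$. No transversality theory in Banach spaces, metrics of finite regularity, or estimates are involved.

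The individual devices have precedents. Jacobi fields are tested against perturbations concentrated near a simple arc in \cite{BJP,BG}, and the fact we use about self-intersections is classical; see \cite[\S2.3]{BG}. Baire arguments with finite-dimensional families appear in \cite[\S5]{KWX} and, for perturbations by potentials, in \cite{B}.

\subsection{Structure of the paper}

Section \ref{sec:perturbation} constructs the conformal perturbation, and Section \ref{sec:proof} proves Theorem \ref{thm:main}. Apart from Sard's theorem, the proof uses only basic facts about differential equations and geodesics. Section \ref{sec:further} lists two questions.

\section{Geodesics and a conformal perturbation}\label{sec:perturbation}

Let $\pi\colon T^*M\to M$ be the projection. A metric $g$ and a covector $v\in\dot T^*M$ determine the geodesic $\gamma(t)=\pi(\varphi_g^t(v))$, whose velocity is $g$-dual to $\varphi_g^t(v)$. We call the pair $(g,v)$ \emph{primitive} if
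\[
 \varphi_g^t(v)\neq v\qquad\text{for }0<t<1.
\]
The time $t=1$ is left out on purpose: a closed geodesic traversed exactly once is primitive.

\begin{lemma}\label{lem:test}
Let $(g,v)$ be primitive, and let $J\not\equiv0$ be a Jacobi field along $\gamma|_{[0,1]}$ orthogonal to $\dot\gamma$. Then $\int_0^1df(J(t))\,dt>0$ for some $f\in C^\infty(M)$.
\end{lemma}

\begin{proof}
Consider the pairs $(t,t')\in(0,1)\times[0,1]$ with $t\neq t'$ and $\gamma(t)=\gamma(t')$. Primitivity gives $\dot\gamma(t)\neq\dot\gamma(t')$. Also $\dot\gamma(t)\neq-\dot\gamma(t')$, for otherwise $\gamma(t+r)=\gamma(t'-r)$ for all $r$, and $\dot\gamma$ would vanish at $(t+t')/2$. The two velocities have equal length, so they are linearly independent. Hence these pairs are isolated, and there are countably many of them. We can therefore pick $t_0\in(0,1)$ such that $J(t_0)\neq0$ and $\gamma|_{[0,1]}$ visits $x_0=\gamma(t_0)$ only once.

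In normal coordinates centered at $x_0$, let $\ell(x)=\langle x,J(t_0)\rangle$. On a small open interval $I\ni t_0$ we have $\ell\circ\gamma=0$ and $d\ell(J)>0$. Choose a smooth $\chi\geq0$ with $\chi(x_0)=1$, supported in the chart and away from the compact set $\gamma([0,1]\setminus I)$. For $f=\chi\ell$, the integrand $df(J)$ vanishes off $I$. On $I$ it equals $\chi\,d\ell(J)$, which is nonnegative, and positive at $t_0$.
\end{proof}

From now on we regard $S^*M$ as the quotient $\dot T^*M/\R_+$, which does not depend on the metric. The quotient map $v\mapsto[v]$ is a submersion, and the kernel of its differential is spanned by the radial field $\rho=\sum_j\xi_j\partial_{\xi_j}$.

\begin{proposition}\label{prop:perturbation}
If $(g,v)$ is primitive, there are $f_1,\dots,f_{2n-1}\in C^\infty(M)$ such that, with
\begin{equation}\label{eq:family}
 g_s=e^{-(s_1f_1+\dots+s_{2n-1}f_{2n-1})}g,\qquad s\in\R^{2n-1},
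\end{equation}
the map $s\mapsto[\varphi_{g_s}^1(v)]\in S^*M$ has invertible differential at $s=0$.
\end{proposition}

\begin{proof}
Write $p=p_g$ and $\varphi^t=\varphi_g^t$. For $f\in C^\infty(M)$, the metric $e^{-rf}g$ has symbol $e^{rf}p$, so variation of constants gives
\[
 Y_f:=\frac{d}{dr}\Big|_{r=0}\varphi^1_{e^{-rf}g}(v)=\frac12\int_0^1d\varphi^{1-t}\bigl(H_{fp}(\varphi^t(v))\bigr)\,dt.
\]
It suffices to show that $\rho$ and the vectors $Y_f$ span the tangent space of $T^*M$ at $\varphi^1(v)$, for then we can select a basis $\rho,Y_{f_1},\dots,Y_{f_{2n-1}}$. Let $\sigma=\sum_jdx_j\wedge d\xi_j$, so that $\sigma(H_q,\cdot)=dq$. Since $\sigma$ is nondegenerate, we need only show that a vector $W$ which is $\sigma$-orthogonal to $\rho$ and to every $Y_f$ is zero.

Put $W(t)=d\varphi^{t-1}(W)$ and $J(t)=d\pi(W(t))$. Then $J$ is a Jacobi field along $\gamma$, and $J\equiv0$ only if $W=0$. Differentiating $p=|\dot\gamma|^2$ along a variation through geodesics with variation field $J$ gives
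\[
 c:=dp(W(t))=2\frac{d}{dt}\langle J,\dot\gamma\rangle,
\]
and $c$ is constant because the flow preserves $p$. The flow also preserves $\sigma$, so
\begin{equation}\label{eq:identity}
\begin{split}
 0=2\sigma(Y_f,W)&=\int_0^1d(fp)(W(t))\,dt\\
 &=p(v)\int_0^1df(J(t))\,dt+c\int_0^1f(\gamma(t))\,dt.
\end{split}
\end{equation}
Taking $f=1$ gives $c=0$. Thus $\langle J,\dot\gamma\rangle$ is constant, and its value at $t=1$ is $-\sigma(\rho,W)=0$. So $J$ is orthogonal to $\dot\gamma$, and \eqref{eq:identity} says that $\int_0^1df(J(t))\,dt=0$ for all $f$. By Lemma \ref{lem:test}, $J\equiv0$, and hence $W=0$.
\end{proof}

\begin{remark}
The example in \cite[Remark 3.8]{KWX}, where a conformal perturbation cancels itself, involves a closed geodesic traversed twice. Such a segment is not primitive, and we never perturb along one.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

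Write $X=\dot N^*\Sigma$. This is a closed $n$-dimensional submanifold of $\dot T^*M$, and it is the full preimage of the $(n-1)$-dimensional submanifold $SN^*\Sigma\subset S^*M$. Call a pair $(g,v)\in\mathcal C\times X$ \emph{bad} if one of the following holds:
\begin{itemize}
\item[(i)] $\varphi_g^1(v)=v$;
\item[(ii)] $\varphi_g^1(v)\in X$, and $d\varphi_g^1(w)$ is tangent to $X$ for some nonzero $w\in T_vX$.
\end{itemize}
Since $X$ has half the dimension of $T^*M$, condition (ii) says exactly that $\varphi_g^1|_X$ fails to be transversal to $X$ at $v$. The flow and its differential depend continuously on $(g,v)$, so the bad pairs form a closed subset of $\mathcal C\times X$.

\begin{proposition}\label{prop:meager}
Let $n\geq2$. For every $g$ outside a meager subset of $\mathcal C$, no primitive pair $(g,v)$ with $v\in X$ is bad.
\end{proposition}

We first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
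Let $n\geq2$, and take $g$ as in Proposition \ref{prop:meager}. Suppose some $v\in X$ is periodic under $\varphi_g^t$, with least period $\tau>0$. Since $\varphi_g^t(\tau v)=\tau\varphi_g^{\tau t}(v)$, the covector $\tau v\in X$ has least period $1$. Then $(g,\tau v)$ is both primitive and bad, which is impossible. So no closed geodesic meets $\Sigma$ orthogonally. In particular $(g,v)$ is primitive for \emph{every} $v\in X$, and therefore (ii) never occurs.

If $n=1$, every metric works. In an arclength coordinate $\varphi_g^1(x,\xi)=(x+\xi,\xi)$, which sends the tangent vector $\partial_\xi$ of $X$ to $\partial_x+\partial_\xi$.
\end{proof}

For the proposition we use Sard's theorem \cite[Theorem 6.10]{L}: a smooth map from a manifold to $\R^m$ sends the set of points where its differential is not surjective to a Lebesgue null set.

\begin{proof}[Proof of Proposition \ref{prop:meager}]
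Fix a primitive pair $(g^*,v^*)\in\mathcal C\times X$, take its functions $f_j$ from Proposition \ref{prop:perturbation}, and use them to define $g_s$ by \eqref{eq:family} for every $g\in\mathcal C$. By continuity, the differential of $s\mapsto[\varphi_{g_s}^1(v)]$ at $s=0$ is invertible for all $(g,v)$ in an open neighborhood $O\times V$ of $(g^*,v^*)$. Let $K\subset V$ be a compact neighborhood of $v^*$. The set
\[
 B=\{g\in O:(g,v)\text{ is bad for some }v\in K\}
\]
is closed in $O$, because $K$ is compact. We claim that for each $g\in\mathcal C$,
\begin{equation}\label{eq:null}
 \{s\in\R^{2n-1}:g_s\in B\}\text{ is a null set.}
\end{equation}

Let $S$ be the open set $\{s:g_s\in O\}$, and consider
\[
 \Psi\colon S\times V\to X\times S^*M,\qquad\Psi(s,v)=\bigl(v,[\varphi_{g_s}^1(v)]\bigr).
\]
Since $(g_s)_{s'}=g_{s+s'}$, the $s$-differential of the second component is invertible at every point. So $\Psi$ is a local diffeomorphism, and
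\[
 P_1=\Psi^{-1}\bigl(\{(v,[v]):v\in X\}\bigr),\qquad P_2=\Psi^{-1}(X\times SN^*\Sigma)
\]
are submanifolds of dimensions $n$ and $2n-1$. Project both to $S\subset\R^{2n-1}$. If $(g_s,v)$ satisfies (i), then $(s,v)\in P_1$, and every point of $P_1$ is critical for the projection because $n<2n-1$. If $(g_s,v)$ satisfies (ii), then $(s,v)\in P_2$ and $(0,w)$ is tangent to $P_2$. The projection kills this vector, so $(s,v)$ is a critical point of $P_2\to S$. Sard's theorem now gives \eqref{eq:null}.

As $g_s\to g$ when $s\to0$, it follows that $B$ has empty interior. Being closed in the open set $O$, it is nowhere dense in $\mathcal C$. Finally, $\mathcal C\times X$ is second countable, so countably many of the neighborhoods $O\times K$ cover all primitive pairs. The union of the corresponding sets $B$ is the required meager set.
\end{proof}

\begin{remark}
Identify a conformal class with $C^\infty(M)$. Then \eqref{eq:null} shows that each $B$ is shy in the sense of Hunt, Sauer and Yorke \cite{HSY}, who prove that countable unions of shy sets are shy. So in every conformal class, the conclusion of Theorem \ref{thm:main} is prevalent as well as residual.
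\end{remark}

\section{Further problems}\label{sec:further}

\begin{enumerate}
\item \textbf{Moving only the submanifold.} The second question in \cite[\S6]{KWX} asks whether \eqref{eq:improved} holds for a fixed bumpy metric and a generic embedding of $\Sigma$. Our perturbations change the metric, so they do not decide this.

\item \textbf{A rate for the remainder.} Suppose one had lower bounds, in terms of the length of $\gamma$, for the differential in Proposition \ref{prop:perturbation}. Would they give a logarithmic gain in \eqref{eq:improved} for a prevalent set of conformal factors?
\end{enumerate}

\end{document}
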